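# Causal restrictions of the proper-time four-position: complete classification and limits to localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricting the proper-time four-position of a spinless particle to a plane is known to give the Newton-Wigner and Kijowski operators, but not causal probabilities. Here, the restriction is defined for probabilities and for arbitrary achronal surfaces. Each distribution of proper-time values gives an exactly causal, Poincaré covariant localization, and the two known operators reappear as first moments of its flux. Conversely, every covariant localization on curved spacelike surfaces is shown to be of this form, for a unique distribution. It follows that the root-mean-square radius of any state is at least $\sqrt{3/2}/m$, and that the probability of a region is at most $2m^2/\pi$ times its largest projected area. Both constants are optimal. No bounded region can be occupied with probability arbitrarily close to one, which answers an open question about the massive scalar particle.

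## I. Introduction

Taillebois and Avelar [1] described relativistic localization by quantizing the variables

$$Q^\mu(\tau)=-\frac{J^{\mu\lambda}\Pi_\lambda}{m^2}+\frac{\Pi^\mu}{m}\tau, \tag{1}$$

where $\Pi^\mu$ is the momentum, $J^{\mu\lambda}$ the angular momentum and $\tau$ the proper time. In [2] they connected this description to classical observers through a restriction operation. It yields the Newton-Wigner position [3] on instantaneous planes and Kijowski's detection time [4] on fixed screens. The output, however, is an operator, and the spectral measure of the Newton-Wigner operator is acausal [5]. That this violation is only apparent was left in [2] as a possible interpretation.

Causal probabilities have been obtained along another line. Gerlach, Gromes and Petzold [6] and Henning and Wolf [7] found positive conserved currents with momentum kernel proportional to $(k+p)^\mu g$, where $g$ is an invariant form factor. Castrigiano [8] proved their causality, analyzed the admissible $g$ and identified the largest one. De Rosa and Moretti [9] extended these localizations to Cauchy surfaces and showed that their first moments are the Newton-Wigner operators. The extension to all achronal surfaces, proposed in [10], was achieved in [11].

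These constructions start from a current and leave open whether other covariant localizations exist. It is also recorded as unknown in [12] whether the scalar localizations are *separated*, that is, whether every open region can be occupied with probability arbitrarily close to one. The Dirac electron has this property [12], and its position uncertainty can be arbitrarily small [13].

Here, the two lines are joined and both questions are answered. Section II puts the classical restriction in a form suited to curved surfaces. Section III gives its quantum version, recovers the operators of [2], and proves that the prescription exhausts all covariant localizations. Section IV derives the resulting limits to localization, and Section V contains final remarks. Known results used in the proofs are stated in Appendix A.

The system is a free spinless particle of positive energy. Units with $\hbar=c=1$ are used, and $m=1$ except where $m$ is displayed. The signature is $(-,+,+,+)$, with the abbreviation $\langle a,b\rangle=-a^\mu b_\mu$.

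## II. Classical motivation

The classical restriction of a quantity $A(Q)$ to a surface $F=0$ is $\int d\tau\,|dF/d\tau|\,\delta(F)A$ [2,14]. If the surface is crossed in the direction of increasing $F$, this equals

$$[A]_{F=0}=\int d^4x\,\delta(F)\,A\,j^\mu\partial_\mu F,\qquad j^\mu(x)=\int d\tau\,\frac{dQ^\mu}{d\tau}\,\delta^4(x-Q(\tau)). \tag{2}$$

For $F=x^0-f(\mathbf x)$, the measure in (2) is

$$\left(j^0-\nabla f\cdot\mathbf j\right)(f(\mathbf x),\mathbf x)\,d^3x. \tag{3}$$

In this form $F$ and $A$ are evaluated at ordinary points, so no functions of noncommuting operators are needed. Only the current has to be quantized.

The current at the origin tests the condition $Q(\tau)=0$, which is equivalent to $\langle\ell,Q(\tau)\rangle=0$ for all null vectors $\ell$. This suggests imposing one null condition at a time and averaging over $\ell$. The suggestion serves only to motivate the definition that follows.

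## III. Quantum restrictions

States belong to $L^2(d\mu)$, with $d\mu=d^3p/E_p$. The proper orthochronous Poincaré group acts by $(U(a,\Lambda)\psi)(p)=e^{i\langle a,p\rangle}\psi(\Lambda^{-1}p)$. The dense subspace of smooth, compactly supported states is denoted by $\mathcal D$.

A graph $x^0=f(\mathbf x)$ over $\mathbb R^3$ is called *achronal* if $f$ is 1-Lipschitz, and *regular* if $f$ is smooth with $\sup|\nabla f|<1$. Following [9,10], a *covariant localization* assigns operators $\hat T(\Delta)$ to the Borel subsets of regular surfaces in such a way that:

i) on each surface, $\hat T$ is a normalized positive operator-valued measure (POVM);

ii) $\hat T(\Delta)$ does not depend on the surface that contains $\Delta$;

iii) $U(a,\Lambda)\hat T(\Delta)U(a,\Lambda)^\dagger=\hat T(\Lambda\Delta+a)$.

### A. Arbitrary surfaces of observation

Let $\ell=(1,\boldsymbol\omega)$ with $|\boldsymbol\omega|=1$. The acting rule (A1) gives

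$$\langle\ell,\hat Q(\tau)\rangle\,\langle\ell,p\rangle^b=\left[i\left(b+\tfrac32\right)+\tau\right]\langle\ell,p\rangle^{b+1}.$$

The null condition is therefore solved by the improper states

$$\varphi_{\ell,\tau}(p)=\langle\ell,p\rangle^{-3/2+i\tau}. \tag{4}$$

Translating them to an event $x$, define for $\psi\in\mathcal D$

$$\Phi_{\ell,\tau}(x)=\int\frac{d\mu(p)}{(2\pi)^{3/2}}\,e^{-i\langle p,x\rangle}\,\overline{\varphi_{\ell,\tau}(p)}\,\psi(p),\qquad j^\mu_\tau=\frac12\sum_\pm\int\frac{d\omega}{4\pi}\,\ell^\mu|\Phi_{\ell,\pm\tau}|^2. \tag{5}$$

Since $Q^\mu(0)\Pi_\mu=0$, the parameter $\tau$ now represents the time lag between the particle and the event $x$ in the particle's rest frame. Given a probability measure $\nu$ on $[0,\infty)$, the quantum restriction is defined by

$$\langle\psi|[A]^\nu_{F=0}|\psi\rangle=\int d\nu(\tau)\int d^4x\,\delta(F)\,A\,j^\mu_\tau\,\partial_\mu F. \tag{6}$$

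On an achronal graph the inner integral is understood as in (3). Taking for $A$ the indicator function of $\Delta$ defines $\hat T_\nu(\Delta)$.

**Result 1.** *For every $\nu$, $\hat T_\nu$ satisfies i)–iii) on all achronal surfaces. It is causal: if $\Delta$ is a compact subset of one such surface, and $\Delta'$ is the part of another that lies in the causal past or future of $\Delta$, then $\hat T_\nu(\Delta)\le\hat T_\nu(\Delta')$.*

It suffices to consider a fixed $\tau$. The current has the form

$$j^\mu(x)=\iint\frac{d\mu(k)\,d\mu(p)}{(2\pi)^3}\,\overline{\psi(k)}\,\psi(p)\,e^{i\langle k-p,x\rangle}\mathcal J^\mu(k,p), \tag{7}$$

with

$$\mathcal J^\mu_\tau(k,p)=\operatorname{Re}\int\frac{d\omega}{4\pi}\,\ell^\mu\,\varphi_{\ell,\tau}(k)\overline{\varphi_{\ell,\tau}(p)}. \tag{8}$$

The integrand is homogeneous of degree $-2$ in $\ell$, so the integral does not depend on the section of the light cone. Hence $\mathcal J_\tau$ is Lorentz covariant and lies in the span of $k$ and $p$.

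Put $\cosh\chi=\langle k,p\rangle$. Evaluating $\langle k,\mathcal J_\tau\rangle$ in the rest frame of $p$, and $\langle p,\mathcal J_\tau\rangle$ in that of $k$, gives the same value,

$$\frac1{2\sinh\chi}\operatorname{Re}\int_{-\chi}^{\chi}e^{(1/2+i\tau)s}\,ds.$$

Therefore

$$\mathcal J_\tau=\frac{k+p}2\,g_\tau(\chi),\qquad g_\tau(\chi)=\frac{\int_0^\chi\cosh(s/2)\cos(\tau s)\,ds}{\sinh\chi\,\cosh^2(\chi/2)}. \tag{9}$$

Thus $j_\tau$ is covariant, and it is conserved because $\langle k-p,k+p\rangle=0$. By (5), the measure (3) is nonnegative when $|\nabla f|\le1$.

To check normalization, put $\tilde\psi=\psi/\sqrt{E_p}$ and $v_\tau(p)=(2E_p)^{-1/2}(\varphi_{\ell,-\tau},\varphi_{\ell,\tau})$, regarded as a vector in $L^2(d\omega/4\pi)\otimes\mathbb C^2$. It has unit norm by (9), and

$$j^0_\tau(0,\mathbf x)=\Big\|\int\frac{d^3p}{(2\pi)^{3/2}}\,e^{i\mathbf p\cdot\mathbf x}\,v_\tau(p)\tilde\psi(p)\Big\|^2. \tag{10}$$

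By Plancherel's theorem, the flux through $x^0=0$ is $\|\psi\|^2$. For a 1-Lipschitz $f$ and $0\le\theta\le1$, conservation gives

$$\frac{\partial}{\partial\theta}\Big[(j_\tau^0-\theta\nabla f\cdot\mathbf j_\tau)(\theta f,\mathbf x)\Big]=-\nabla\cdot\big[f\,\mathbf j_\tau(\theta f(\mathbf x),\mathbf x)\big].$$

All these graphs lie in the region $|x^0|\le|\mathbf x|+|f(0)|$. The velocities in the support of $\psi$ are bounded by a constant smaller than one, so in this region the momentum gradient of the phase in (5) grows linearly with $|\mathbf x|$. Repeated integration by parts shows that $j_\tau$ and its derivatives decay there faster than any power. The right-hand side thus integrates to zero, and the total flux is $\|\psi\|^2$ on every achronal surface.

The resulting bounded quadratic forms extend from $\mathcal D$ to a normalized POVM, which proves i). Property ii) holds because the gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree. Property iii) follows from the covariance of $j_\tau$.

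Causality follows by the argument of [10]. If $S'$ is the second surface, then $\Delta\cup(S'\setminus\Delta')$ is the graph of a 1-Lipschitz function on a subset of $\mathbb R^3$. Such a function extends to all of $\mathbb R^3$. Hence $\hat T_\nu(\Delta)+\hat I-\hat T_\nu(\Delta')\le\hat I$. ∎

For $\tau=0$ one finds $g_0=\cosh^{-3}(\chi/2)$. This is the maximal form factor of [8], also familiar from the lowest state of Majorana's infinite-component equation [15].

### B. Plane surfaces of observation

Let $F=\langle n,x\rangle-c$, where $n$ may be timelike, null or spacelike, and let $A=\langle\alpha,x\rangle$. With a colon denoting the symmetrized product, the rule (A1) gives

$$\hat X_\alpha\equiv\langle\alpha,\hat Q\rangle-\frac{\langle\alpha,\hat\Pi\rangle}{\langle n,\hat\Pi\rangle}:\big(\langle n,\hat Q\rangle-c\big)=i\left(\partial_w-\frac{\langle n,w\rangle}{2\langle n,p\rangle}\right)+c\,\frac{\langle\alpha,p\rangle}{\langle n,p\rangle}. \tag{11}$$

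Here $\partial_w$ is the derivative along $w=-\alpha+n\langle\alpha,p\rangle/\langle n,p\rangle$, which is tangent to the mass shell. The dependence on $\tau$ cancels.

**Result 2.** *Let $\psi\in\mathcal D$ be normalized, with $\langle n,p\rangle>0$ on its support. For every $\nu$, the expectation of $[1]^\nu_{F=0}$ is one and that of $[A]^\nu_{F=0}$ is $\langle\psi|\hat X_\alpha|\psi\rangle$. If $\overline{\tau^2}=\int\tau^2d\nu$ is finite, then*

$$\langle\psi|[A^2]^\nu_{F=0}|\psi\rangle=\|\hat X_\alpha\psi\|^2+\int d\mu\,|\psi|^2N,\qquad N=\left(\frac34+\frac{\overline{\tau^2}}3\right)w^\mu w_\mu-\frac{\langle n,w\rangle^2}{4\langle n,p\rangle^2}. \tag{12}$$

If $\alpha\propto n$, then $A$ is constant on the plane, so one may assume otherwise. Choose linear coordinates $(\langle n,x\rangle,\mathbf y)$ of unit Jacobian with $y^1=A$, and write $\langle p,x\rangle=p_n\langle n,x\rangle-\mathbf q\cdot\mathbf y$.

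A line parallel to $n$ meets the mass shell at most once where $\langle n,p\rangle>0$. So $\mathbf q$ is a coordinate system there, with $d\mu=d^3q/\langle n,p\rangle$ and $\partial/\partial q_1=\partial_w$. In terms of $\tilde\psi=\langle n,p\rangle^{-1/2}e^{-icp_n}\psi$, the operator (11) is $i\partial/\partial q_1$. The flux density for fixed $\tau$ is

$$\iint\frac{d^3q'\,d^3q}{(2\pi)^3}\,e^{i(\mathbf q-\mathbf q')\cdot\mathbf y}\,\overline{\tilde\psi(\mathbf q')}\,\tilde\psi(\mathbf q)\,\mathcal K,\qquad\mathcal K=\frac{\langle n,k+p\rangle}{2\sqrt{\langle n,k\rangle\langle n,p\rangle}}\,g_\tau(\chi), \tag{13}$$

where $\mathbf q'$ corresponds to $k$.

From (9), $g_\tau=1-\frac12(\frac34+\frac{\tau^2}3)\chi^2+O(\chi^4)$. If $\mathbf q'$ and $\mathbf q$ differ by $\epsilon$ in the first component, then $\chi^2=\epsilon^2w^\mu w_\mu+O(\epsilon^3)$. Hence $\mathcal K=1-\frac12N\epsilon^2+O(\epsilon^3)$, with $\tau^2$ in place of $\overline{\tau^2}$.

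On the diagonal, therefore, $\mathcal K=1$, its first derivatives vanish, and $\partial_{q_1}\partial_{q_1'}\mathcal K=N$. Integrating (13) against $1$, $y^1$ and $(y^1)^2$, and then over $\nu$, gives the three claims. ∎

For the plane $x^0=t$, equation (11) gives the Newton-Wigner operators

$$\hat X^j=i\left(\frac\partial{\partial p^j}-\frac{p^j}{2E_p^2}\right)+\frac{p^j}{E_p}t,$$

in agreement with [2,9]. For the screen $x^3=z$ it gives

$$\hat X^0=\frac{E_p}{p^3}\left(z-i\frac\partial{\partial p^3}+\frac i{2p^3}\right),$$

which is Kijowski's detection time, together with the transverse detection positions of [2]. On a screen, (6) describes a net flux, which need not be positive.

### C. Completeness of the prescription

The choices made in (5) might seem to be one possibility among many. In fact there are no others.

**Result 3.** *Every covariant localization equals $\hat T_\nu$ for exactly one probability measure $\nu$ on $[0,\infty)$. If it satisfies i) and ii) on all achronal surfaces, the equality holds on all of them.*

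No current and no continuity in the surface are assumed. Fix $\psi\in\mathcal D$, and let $P_f(B)$ be the probability of the part of the graph of $f$ above $B\subset\mathbb R^3$. Conditions i) and ii) imply

$$P_f(B)=P_{f'}(B)\quad\text{whenever }f=f'\text{ outside }B. \tag{14}$$

*Step 1: a density exists.* By (A2) and covariance, planes of slope $\mathbf a$, with $|\mathbf a|<1$, carry the density

$$\rho(x;\mathbf a)=\Big\|\int\frac{d\mu}{(2\pi)^{3/2}}\,e^{-i\langle p,x\rangle}\sqrt{E_p-\mathbf a\cdot\mathbf p}\;v(\Lambda_{\mathbf a}^{-1}p)\,\psi(p)\Big\|^2 \tag{15}$$

with respect to $d^3x$. Here $\Lambda_{\mathbf a}$ is the boost of velocity $\mathbf a$. This function is bounded and Lipschitz in $x$, uniformly in $\mathbf a$.

Let $f$ be regular, let $f_0$ be its affine approximation at $\mathbf x_0$, and let $B_r$ be the ball of radius $r$ about $\mathbf x_0$. For fixed $0<\delta<1$, take a smooth cutoff $0\le\zeta\le1$ supported in $B_r$, equal to one on $B_{(1-\delta)r}$, with $|\nabla\zeta|=O(1/r)$.

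Since $f-f_0=O(r^2)$ on $B_r$, both $f+\zeta(f_0-f)$ and $f_0+\zeta(f-f_0)$ are regular for small $r$. By (14) and positivity,

$$P_{f_0}(B_{(1-\delta)r})\le P_f(B_r)\le P_{f_0}(B_{r/(1-\delta)}).$$

Let $r\to0$ and then $\delta\to0$. The ratio $P_f(B_r)/|B_r|$ converges at every point, and $P_f$ has the density $\rho(f(\mathbf x),\mathbf x;\nabla f)$.

*Step 2: the density is a flux.* This step adapts Cauchy's argument for the existence of the stress tensor. Take distinct slopes $\mathbf a\pm\mathbf b$ of modulus less than one. Let $h$ be smooth and 1-periodic, with $|h'|\le1$, and with $h'=1$ and $h'=-1$ on intervals of length $\frac12-\delta$. With $\mathbf x_0=0$, put

$$f_\epsilon(\mathbf x)=\mathbf a\cdot\mathbf x+\epsilon\,\zeta(\mathbf x)\,h(\mathbf b\cdot\mathbf x/\epsilon).$$

Its gradient lies within $O(\epsilon)$ of the segment joining $\mathbf a\pm\mathbf b$, so it is regular for small $\epsilon$. As $\epsilon\to0$, each of these two slopes is taken on a fraction $\frac12-O(\delta)$ of $B_r$. By (14), $P_{f_\epsilon}(B_r)$ equals the corresponding probability on the plane. Thus

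$$\rho(0;\mathbf a)=\tfrac12\left[\rho(0;\mathbf a+\mathbf b)+\rho(0;\mathbf a-\mathbf b)\right]+O(\delta)+O(r).$$

Let $\delta,r\to0$. A bounded function with this midpoint property is affine, and the same argument applies at every event. Hence $\rho(x;\mathbf a)=j^0(x)-\mathbf a\cdot\mathbf j(x)$.

By (15), $j$ is smooth and has the form (7), with a locally bounded measurable kernel. It is covariant by iii), because a continuous vector field is determined by its fluxes through pieces of spacelike planes. It is conserved by (14) and Gauss's theorem, applied to small bumps on the planes of constant $x^0$.

*Step 3: the kernel.* For each $\chi>0$, fix a pair $k_\chi,p_\chi$ with $\langle k_\chi,p_\chi\rangle=\cosh\chi$. By covariance, $\Lambda^{-1}\mathcal J(\Lambda k_\chi,\Lambda p_\chi)$ is almost everywhere invariant under each left translation of $\Lambda$. By Fubini's theorem, it is almost everywhere a function of $\chi$ alone.

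Its value is invariant under the rotations that fix $k_\chi$ and $p_\chi$, and so lies in their span. Conservation removes the component along $k-p$. This leaves the form known from [6], $\mathcal J=\frac12(k+p)g(\chi)$. Comparison with (15) gives, almost everywhere,

$$g(\chi)=\frac{2\sqrt{E_kE_p}}{E_k+E_p}\,\big(v(k),v(p)\big).$$

Both factors are positive definite kernels, since $(E_k+E_p)^{-1}=\int_0^\infty e^{-t(E_k+E_p)}dt$. So $g$ is real, $|g|\le1$, and $g$ defines a function of positive type on the Lorentz group. It can therefore be taken continuous.

*Step 4: the proper-time distribution.* Let $n=(1,0,0,1)$. Parametrize momenta by $\langle n,k\rangle=1/\eta$ and $\mathbf k_\perp=\mathbf r/\eta$, with $\eta=e^s$, using primes for $p$. Then

$$\cosh\chi=\cosh(s-s')+\frac{|\mathbf r-\mathbf r'|^2}{2\eta\eta'},\qquad\langle n,\mathcal J\rangle=\frac{\eta+\eta'}{2\eta\eta'}\,g. \tag{16}$$

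Since $\rho\ge0$, one has $\langle n,j\rangle\ge0$ for all $\psi$. So $(\eta\eta')^{-1}\cosh(\frac{s-s'}2)\,g$ is a positive definite kernel. Integrate it over $\mathbf r$ and $\mathbf r'$ with the weight $\exp[-e^{-u}(\mathbf r^2+\mathbf r'^2)]$, where $u$ is real. Up to a positive constant, the result is the positive definite kernel

$$W_u(s,s')=\cosh\left(\frac{s-s'}2\right)e^{\epsilon d}\left[L(u-s-s')-\int_0^de^{-\epsilon t}G(t)\,dt\right]. \tag{17}$$

Here $\epsilon=e^{s+s'-u}$, $d=\cosh(s-s')-1$, $G(\cosh\chi-1)=g(\chi)$, and

$$L(u)=\int_0^\infty\exp(-e^{-u}t)\,G(t)\,dt.$$

From $L(u)=W_u(0,0)$ and $|G|\le1$ it follows that $0\le L(u)\le e^u$.

In fact $L$ is bounded. The Schwarz inequality for (17), at $s=-s'=\frac12$, gives

$$L(u-1)L(u+1)\ge\cosh^2(\tfrac12)\,[L(u)-1]^2\qquad\text{if }L(u)\ge1.$$

So there are constants $M,\gamma>1$ such that $L(u)\ge M$ implies $L(u-1)L(u+1)\ge\gamma L(u)^2$. Suppose that $L(u)\ge M$ somewhere. Since $L$ tends to zero at $-\infty$, one may also assume $L(u-1)<M$. Induction then gives $L(u+l)\ge\gamma^lL(u+l-1)$ for all integers $l\ge1$, contradicting $L(u+l)\le e^{u+l}$.

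Now average (17) over $u\in[0,u_l]$, choosing $u_l\to\infty$ so that the averages of $L$ converge to some $L_*$. Because $L$ is bounded, the shift by $s+s'$ does not affect this limit. The limiting kernel is $W(s-s')$, where

$$W(s)=\cosh\frac s2\left[L_*-\int_0^{|s|}g(\chi)\sinh\chi\,d\chi\right].$$

This function is continuous, even and positive definite. By Bochner's theorem, $W(s)=\int\cos(\tau s)\,d\sigma(\tau)$ for a finite positive measure $\sigma$ on $[0,\infty)$. Since $W(0)-W(s)=O(s^2)$, Fatou's lemma shows that $d\nu=(\tau^2+\frac14)\,d\sigma$ is also finite. In particular, $W$ is twice continuously differentiable.

The definition of $W$ gives $g\sinh\chi\cosh^2\frac\chi2=\frac12W\sinh\frac\chi2-W'\cosh\frac\chi2$. Differentiating,

$$\frac d{d\chi}\left[g\sinh\chi\cosh^2\frac\chi2\right]=\cosh\frac\chi2\left(\frac W4-W''\right)=\cosh\frac\chi2\int\cos(\tau\chi)\,d\nu(\tau). \tag{18}$$

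Comparison with (9) yields $g=\int g_\tau\,d\nu$. Normalization forces $\nu$ to have mass one, so $\hat T=\hat T_\nu$ on regular surfaces. Equation (18) determines the cosine transform of $\nu$, which proves uniqueness.

*Step 5: achronal surfaces.* Let $f$ be 1-Lipschitz, and let $f'$ be the maximum of finitely many affine functions of slope less than one. Put $B=\{f>f'\}$. Applying (14) to $\max(f,f')$ and $f'$ gives $P_f(B)=P_{f'}(B)$. The latter is already determined, because the graph of $f'$ consists of pieces of regular planes.

The sets $B$ are closed under intersection. They generate the Borel sets, since they make both $f$ and $f-\mathbf a\cdot\mathbf x$ measurable. Hence they determine $P_f$. ∎

Together, Step 4 and Result 1 show that the admissible form factors of [6–8] are exactly the mixtures $\int g_\tau\,d\nu$, whose extreme points are the $g_\tau$. The bound $|g|\le g_0$ of [8] can be read off from (9). Necessary conditions on $g$ were studied in detail in [8], which is the closest precedent for Step 4 and may overlap with it.

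## IV. Causal limits to localization

By Result 3, any bound proved for each fixed $\tau$ extends to every covariant localization. Recall that $\|\hat T(\Delta)\|$ is the supremum over states of the probability of $\Delta$.

**Result 4.** *Every covariant localization obeys the following bounds.*

*(a) On an instantaneous plane, the infimum over states of the variance of $\mathbf x$ is*

$$\inf_\psi\,(\Delta\mathbf x)^2=\frac3{2m^2}+\frac23\,\overline{\tau^2}.$$

*(b) Let $\Delta$ be an open or compact subset of such a plane, and let $\mathcal A(\Delta)$ be the supremum of the areas of its orthogonal projections. Then*

$$\|\hat T(\Delta)\|\le\frac{2m^2}\pi\,\mathcal A(\Delta).$$

*(c) On the light front $x^0=x^3$, every state satisfies*

$$\operatorname{Prob}(|\mathbf x_\perp|>R)\ge(1+2mR)\,e^{-2mR}.$$

*(d) For a ball of any radius $R$ in an instantaneous plane,*

$$\|\hat T(B_R)\|\le\exp\left(-\tfrac12e^{-m^2R^2}\right)<1.$$

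*The constant in (b) and the bound in (c) are optimal.*

In the proofs $\tau$ is fixed. For (b)–(d) it suffices to take normalized $\psi\in\mathcal D$.

### A. Variance and projected area

By translation covariance, it is enough for (a) to consider the second moment about the origin. By (10), this is $\|\nabla(v_\tau\tilde\psi)\|^2$. If it is finite, then $\tilde\psi=(v_\tau,v_\tau\tilde\psi)$ is weakly differentiable.

The overlap $(v_\tau(k),v_\tau(p))$ is the kernel $\mathcal K$ of (13) for $n=(1,\mathbf 0)$, so $(v_\tau,\nabla v_\tau)=0$. The second moment is therefore

$$\int d^3p\left(|\nabla\tilde\psi|^2+|\tilde\psi|^2\|\nabla v_\tau\|^2\right).$$

With $\kappa=\frac34+\frac{\tau^2}3$, summing $N$ over the three axes gives

$$\|\nabla v_\tau\|^2=2\kappa+\frac1{E_p^2}\left(\kappa-\frac{\mathbf p^2}{4E_p^2}\right)>2\kappa.$$

A wide packet $\tilde\psi$ makes the gradient term arbitrarily small, and translating it to large momentum removes the excess over $2\kappa$. Integration over $\nu$ proves (a).

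For (b), split $\mathbf p$ into components along and across $\boldsymbol\omega$. At fixed $p_\parallel$,

$$\int\frac{d^2p_\perp}{E_p}\,\langle\ell,p\rangle^{-3/2}=4\pi\Big(\sqrt{1+p_\parallel^2}+p_\parallel\Big)^{1/2}.$$

This is at most $4\pi(E_p+|\mathbf p|)^{1/2}$ for every $\mathbf p$ with that longitudinal component. Apply Plancherel's theorem along $\boldsymbol\omega$ and the Schwarz inequality across it. On any line parallel to $\boldsymbol\omega$,

$$\int dz\,|\Phi_{\ell,\pm\tau}(0,\mathbf b+z\boldsymbol\omega)|^2\le\frac1\pi\int d\mu\,(E_p+|\mathbf p|)^{1/2}\langle\ell,p\rangle^{-3/2}|\psi|^2.$$

The lines that meet $\Delta$ fill a cross section of area at most $\mathcal A(\Delta)$. Moreover,

$$\int\frac{d\omega}{4\pi}\,\langle\ell,p\rangle^{-3/2}=\frac2{\sqrt{E_p+|\mathbf p|}+\sqrt{E_p-|\mathbf p|}}<\frac2{\sqrt{E_p+|\mathbf p|}}.$$

Averaging over $\boldsymbol\omega$ proves (b).

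### B. Tails

Parts (c) and (d) rest on a local inequality. For every future null vector $n$ and every unit spacelike vector $e$ orthogonal to it,

$$\big|\partial_e\langle n,j\rangle-\partial_n\langle e,j\rangle\big|\le2\langle n,j\rangle, \tag{19}$$

where $\partial_e=e^\mu\partial_\mu$ and $\partial_n=n^\mu\partial_\mu$.

By covariance, take $n=(1,0,0,1)$ and $e=(0,1,0,0)$. In the coordinates (16), the inequality states that both kernels

$$\big[\eta+\eta'\pm i(r_1-r_1')\big]\,g_\tau \tag{20}$$

are positive definite.

To prove this, evaluate (8) on the section $\langle n,\ell\rangle=1$. There the measure is a constant times $d^2\ell_\perp$, and $\langle\ell,k\rangle=(\eta^2+|\boldsymbol\ell_\perp-\mathbf r|^2)/2\eta$. Thus $\langle n,\mathcal J_\tau\rangle$ is a convolution. By (A3), the Fourier transform $\hat g(\boldsymbol\xi)$ of $g_\tau$ in $\mathbf r-\mathbf r'$ satisfies

$$(\eta+\eta')\,\hat g=C(\eta\eta')^{3/2}\operatorname{Re}\big[Z(\eta\xi)\overline{Z(\eta'\xi)}\big],\qquad Z(z)=\sqrt z\,K_{1/2-i\tau}(z),$$

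with $C>0$ and $\xi=|\boldsymbol\xi|$.

The function $Z$ is bounded, decays exponentially, and obeys $dZ/dz=i\tau Z/z-\overline Z$. Consequently,

$$\partial_\xi\hat g=-C(\eta\eta')^{3/2}\operatorname{Re}\big[Z(\eta\xi)Z(\eta'\xi)\big].$$

Write $Z(\eta\xi)=a+ib$ and $Z(\eta'\xi)=a'+ib'$. The transform of (20) is then

$$C(\eta\eta')^{3/2}\big[(1\pm\xi_1/\xi)\,aa'+(1\mp\xi_1/\xi)\,bb'\big].$$

For each $\boldsymbol\xi\ne0$ this is a positive definite kernel in $\eta,\eta'$. Fourier inversion proves (19).

For (c), integrate (19) along the null generators of the light front. The term with $\partial_n$ drops out, so the density $\rho_\perp$ of $\mathbf x_\perp$ obeys $|\nabla\rho_\perp|\le2\rho_\perp$. Hence $e^{2r}\rho_\perp$ is nondecreasing along every ray from the origin. The probability of $r>R$ is thus at least its value for the density $(2/\pi)e^{-2r}$, which is $(1+2R)e^{-2R}$.

For (d), note that (19) remains true when $n$ is replaced by a future timelike vector orthogonal to $e$, since such a vector is a sum of two null ones orthogonal to $e$. Choose both vectors in the plane of the time and radial directions. For every $\theta>0$,

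$$|\partial_rj^0+\partial_tj^r|\le\theta\,(j^0+j^r)+\theta^{-1}(j^0-j^r).$$

Let $a_\pm(t,r)$ be the integrals of $j^0\pm j^r$ over the solid angle. Along an ingoing ray, on which $t+r$ is constant, conservation and the choice $\theta=1/2r$ give

$$\frac{da_-}{dr}=\frac{a_+-a_-}r+\int d\Omega\,(\partial_rj^0+\partial_tj^r)\ge\frac{a_+}{2r}-\Big(2r+\frac1r\Big)a_-.$$

It follows that

$$\frac d{dr}\big(re^{r^2}a_-\big)\ge\tfrac12e^{r^2}a_+\ge r^2a_+. \tag{21}$$

Take $f=\max(0,|\mathbf x|-R)$ and $Y(r)=P_f(B_r)$. For $r>R$ one has $Y'=r^2a_-(r-R,r)$. By (14), $Y(r)$ is also the flux through the ingoing light cone that caps this surface at radius $r$. That flux is the integral of the right-hand side of (21).

Integrating (21) from the vertex of the cone thus gives $Y'\ge re^{-r^2}Y$. Since $Y(\infty)=1$, it follows that $Y(R)\le\exp(-\frac12e^{-R^2})$, which is (d).

### C. Optimality

Take $\tau=0$, for which $g_0=[1+\frac14(k-p)^\mu(k-p)_\mu]^{-3/2}$. By (13), the characteristic function of the position on a plane is

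$$\int d^3q\,\overline{\tilde\psi(\mathbf q+\boldsymbol\xi)}\,\tilde\psi(\mathbf q)\,\mathcal K.$$

On the light front, with $\boldsymbol\xi$ transverse, $\mathcal K=(1+\boldsymbol\xi_\perp^2/4)^{-3/2}$. This is the characteristic function of the density $(2/\pi)e^{-2|\mathbf x_\perp|}$. Packets that are increasingly wide in $\mathbf q_\perp$ therefore approach equality in (c).

On an instantaneous plane, $\mathcal K$ tends to the same function when the packet is translated to $p^3\to\infty$. For increasingly wide packets, the distribution then tends weakly to $(2/\pi)e^{-2|\mathbf x_\perp|}\delta(x^3)$. Combined with (b), this gives

$$1-(1+2mR)e^{-2mR}\le\|\hat T_{\delta_0}(B_R)\|\le2m^2R^2, \tag{22}$$

where $\delta_0$ is the point measure at $\tau=0$. The ratio of the two bounds tends to one as $R\to0$, so the constant in (b) cannot be lowered. ∎

## V. Discussion

The restriction of the proper-time four-position has been extended from operators on two kinds of plane to probabilities on all achronal surfaces. Mixing proper-time values turns out to be the only freedom that a covariant localization has. By the correspondence established in [10], Result 3 also classifies the covariant representations of the causal logic for the massive scalar particle.

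The violation discussed in [2] is apparent in a precise sense. As in [9,16], it arises when a causal POVM is replaced by the spectral measure of its first moment. Equation (12) gives the variance that this replacement discards. One part is due to the spread in proper time, and another remains at $\tau=0$.

Result 4 answers negatively the question recorded in [12]. No covariant localization of the massive scalar particle is separated, and this includes all those built from the currents of [6–8]. By (d) and causality, every bounded achronal region has $\|\hat T(\Delta)\|<1$, in contrast with the electron. Part (c) is a sharp, state-independent counterpart on light fronts of Hegerfeldt's prohibition of tails that decay at a rate greater than $2m$ [5].

The classification does not cover observables that depend on a preferred four-velocity, such as the stress-energy constructions of [9,16], nor POVMs given only on planes that do not extend to curved surfaces. The bound (d) is not claimed to be optimal, and whether the lower bound in (22) is the exact norm remains open.

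## Appendix A: Summary of known results

On positive-energy states, the acting rules of [1,2] can be written, for any four-vector $\alpha$, as

$$\langle\alpha,\hat Q(\tau)\rangle=iD_\alpha+\left(\tfrac{3i}2+\tau\right)\langle\alpha,p\rangle. \tag{A1}$$

Here $D_\alpha$ is the derivative on the mass shell along $-\alpha+\langle\alpha,p\rangle p$.

For every normalized POVM on $\mathbb R^3$ that is covariant under spatial translations on $L^2(d^3p)$, there is a measurable field $v(p)$ of unit vectors in a separable Hilbert space such that the probability density is [8,17]

$$\Big\|(2\pi)^{-3/2}\int d^3p\,e^{i\mathbf p\cdot\mathbf x}\,v(p)\,\tilde\psi(p)\Big\|^2. \tag{A2}$$

A finite Borel measure on $\mathbb R^3$ whose symmetric derivative exists and is finite at every point is absolutely continuous, with that derivative as its density [18]. A bounded measurable function of positive type on a locally compact group agrees locally almost everywhere with a continuous one [19].

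Finally, for $\operatorname{Re}\beta>0$, the modified Bessel functions satisfy [20]

$$\int\frac{e^{-i\boldsymbol\xi\cdot\mathbf u}\,d^2u}{(\eta^2+\mathbf u^2)^{1+\beta}}=\frac{2\pi}{\Gamma(1+\beta)}\Big(\frac\xi{2\eta}\Big)^\beta K_\beta(\eta\xi), \tag{A3}$$

together with $K_\beta'(z)=-K_{1-\beta}(z)-\beta K_\beta(z)/z$.
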